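\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theo}{Theorem}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}

\newcommand{\OK}{\mathcal{O}_K}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}

\begin{document}
\title[Lipschitz extensions in positive characteristic]{Definable Lipschitz extensions and Skolem functions in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Over any non-archimedean local field, Lipschitz maps extend to the ambient affine space. Cluckers and Martin showed that over $p$-adic fields the extension can be chosen definable, and asked about other valued fields. We prove that no tame geometry on $\FF_q((t))$ has this property: an expansion of this field satisfies the definable Kirszbraun theorem if and only if it defines every closed set. The obstruction already occurs for one polynomial function on one plane curve. We also prove that no expansion of $\FF_q((t))$ combines three basic features of the $p$-adic theory, namely definable Skolem functions, continuity of definable functions outside closed null sets, and a Presburger value group. Moreover, the field $\FF_q((t))$ cannot both be model complete and have definable Skolem functions. The proofs use that Frobenius contracts small distances and expands large ones.
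\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a non-archimedean local field. A nonempty closed set $Y\subset K^n$ is always a Lipschitz retract of $K^n$: one collapses each maximal ball of the complement to a nearest point of $Y$. Hence Lipschitz maps on subsets of $K^n$ extend to $K^n$, as in Kirszbraun's theorem for Euclidean spaces. This argument works in any characteristic, but it makes infinitely many choices. In characteristic zero, Cluckers and Martin \cite{CM} proved that semi-algebraic or subanalytic data admit retractions and extensions of the same kind. In Remark~3 of \cite{CM} they ask whether some form of this holds for other valued fields. We treat the remaining local fields, $K=\FF_q((t))$, and the algebraically closed valued fields of positive characteristic.

\par
The earlier results are positive and concern characteristic zero. The real case is due to Aschenbrenner and Fischer \cite{AF}, and the $p$-adic line to Kuijpers \cite{Kui}. Nowak \cite{No} obtained an extension theorem in Hensel minimal fields of equicharacteristic zero, with a controlled loss in the Lipschitz constant. For $\FF_q((t))$ there is no known description of the definable sets, and decidability is a long-standing open problem; see \cite{ADF,AnF} for recent work on existential formulas. On the other hand, some expansions of this field are known to be undecidable. For the expansion by $t^{\ZZ}$ this goes back to Ax (see \cite{BDL}), and it was sharpened by Pheidas \cite{Ph} and extended to other discrete cyclic groups by Gitin \cite{Gi}.

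\par
One might hope that a suitable language will eventually give $\FF_q((t))$ a geometry like that of $\QQ_p$. We show that two parts of the $p$-adic theory cannot be carried over in any tame language. The first is the extension theorem itself. The second is the existence of reasonably regular definable Skolem functions \cite{vdD,DvdD}, on which the proof in \cite{CM} relies. In positive characteristic, either one forces all closed sets to be definable. We make no assumption on the language, and we use neither quantifier elimination nor resolution of singularities.

\par
Both proofs follow the same plan. Composing the given extension or Skolem function with a power of Frobenius, we get a map $K\to K$ which is close to the identity at large scales and strictly contracting at small scales. Its difference with the identity is a local isometry which sends large balls into much smaller ones. The fibers of this difference thus have arbitrarily many isolated points. A second use of Frobenius, in Proposition \ref{prop:wild}, turns these points into a definition of every closed set. That proposition is in the spirit of Hieronymi's theorem on expansions of the real field \cite{Hi}. The idea that metric irregularity forces such behavior also appears, over the reals, in \cite{HM}.

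\subsection{Main results}

From now on $K=\FF_q((t))$, where $q$ is a power of the prime $p$. We write $\ord$ for the $t$-adic valuation, $\OK=\FF_q[[t]]$ and $|x|=q^{-\ord x}$. The Cartesian power $K^n$ carries the maximum norm. The Haar measure $\mu$ on $K$ is normalized by $\mu(\OK)=1$.

\par
A \emph{structure on $K$} is any first-order expansion of the field $K$, and definable means definable with parameters. We call a structure \emph{wild} if it defines every closed subset of $K^n$, for every $n$. A wild structure defines a copy of $(\NN,+,\cdot)$ together with all subsets of $\NN$, and its theory is undecidable; see Section \ref{sec:wild}.

\par
A map $g$ is \emph{$C$-Lipschitz} if $|g(z)-g(z')|\le C|z-z'|$ throughout its domain, and \emph{Lipschitz} if this holds with $C=1$. Our test case is
\begin{equation}\label{eq:X}
X=\{(u,x)\in K^2\mid x=u^{p^2}\},\qquad f:X\to K,\quad f(u,x)=u^p.
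\end{equation}
The function $f$ is Lipschitz, because Frobenius is additive and $|d|^p\le\max(|d|,|d|^{p^2})$ for all $d\in K$.

\begin{theo}\label{theo:ext}
For any structure on $K$, the following are equivalent.
\begin{itemize}
\item[a)] For all $n$, every nonempty closed definable $Y\subset K^n$ admits a definable Lipschitz retraction $K^n\to Y$.
\item[b)] For all $n$ and $\ell$, every definable Lipschitz map $Y\subset K^n\to K^\ell$ has a definable Lipschitz extension to $K^n$.
\item[c)] For some $n\ge1$, every definable Lipschitz function on a closed subset of $K^n$ has a definable extension to $K^n$ which is $C$-Lipschitz for some $C$.
\item[d)] The function $f$ of \eqref{eq:X} has a definable extension to $K^2$ which is $C$-Lipschitz for some $C$.
\item[e)] The set $t^{\ZZ}$ is definable.
\item[f)] The structure is wild.
\end{itemize}
\end{theo}

Since $p$-adic fields are decidable, Theorem \ref{theo:ext} and \cite{CM} give the following.

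\begin{cor}\label{cor:local}
A non-archimedean local field has an expansion with decidable theory and with the extension property \textup{b)} if and only if it has characteristic zero.
\end{cor}

For Skolem functions, our test case is the additive polynomial
\[
P(y_0,\ldots,y_{p-1})=y_0^p-y_0+ty_1^p+\cdots+t^{p-1}y_{p-1}^p,
\]
which is familiar from work of Kuhlmann \cite{Ku}. Its image is an open subgroup $H$ of index $p$ in $K$, by Lemma \ref{lemma:chi}. A \emph{section} of $P$ is a map $s=(s_0,\ldots,s_{p-1})$ on $H$ with $P(s(x))=x$. For $p=2$, a section picks a rational point on each conic $y_0^2+y_0+ty_1^2=x$ that has one.

\par
We call a map $g$ on an open set $\Omega\subset K$ \emph{almost everywhere H\"older} if there are $\alpha>0$ and an open set $U\subset\Omega$ with $\mu(\Omega\setminus U)=0$ such that each point of $U$ has a neighborhood on which
\[
|g(x)-g(x')|\le C|x-x'|^\alpha.
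\]
Here $C$ may depend on the neighborhood. This is a weak condition: $p$-adic semi-algebraic and subanalytic functions of one variable are even analytic outside a finite set.

\begin{theo}\label{theo:skolem}
A structure on $K$ which defines an almost everywhere H\"older section of $P$ is wild.
\end{theo}

\begin{cor}\label{cor:three}
No structure on $K$ has all of the following properties.
\begin{enumerate}
\item It has definable Skolem functions.
\item Every definable function $K\to K$ is continuous outside a closed set of measure zero.
\item Every subset of $\ZZ^m$ with definable preimage under $\ord$ is a Presburger set.
\end{enumerate}
\end{cor}

The semi-algebraic and subanalytic structures on $\QQ_p$ have all three properties; see \cite{Mac,vdD,DvdD}.

\par
By \emph{existentially definable} we mean definable by an existential formula in the language of rings, with parameters from $K$. For a map this refers to its graph.

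\begin{theo}\label{theo:exist}
The function $f$ of \eqref{eq:X} has no existentially definable $C$-Lipschitz extension to $K^2$, for any $C$, and $P$ has no existentially definable section. In particular, if the field $K$ is model complete after naming constants, then it has neither definable Skolem functions nor any of the properties in Theorem \ref{theo:ext}.
\end{theo}

The example \eqref{eq:X} makes sense over any valued field of characteristic $p$.

\begin{theo}\label{theo:acvf}
Let $L$ be an algebraically closed, nontrivially valued field of characteristic $p$, and let $C\in|L^\times|$. The Lipschitz function $u^p$ on the curve $x=u^{p^2}$ has no $C$-Lipschitz extension to $L^2$ which is definable in the valued field $L$.
\end{theo}

\begin{rem}[The scope of these results]
$ $
\begin{enumerate}
\item A definable $C$-Lipschitz retraction $r$ onto $X$ gives the extension $f\circ r$. So each obstruction to extending $f$ is also an obstruction to retracting onto $X$. In particular, the retraction theorem suggested in \cite[Remark 3]{CM} for algebraically closed valued fields fails in characteristic $p$, even for the graph of a polynomial.
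\item We do not decide whether the pure field $K$ is wild. By Theorem \ref{theo:ext}, the definable Kirszbraun theorem for the pure field is equivalent to the definability of $t^\ZZ$, which to our knowledge is open. Thus the failure for the pure field is unconditional for existential formulas. For arbitrary formulas it would follow from decidability, and also from model completeness.
\item Cubides Kovacsics and Nguyen \cite{CN} found a $P$-minimal structure without definable Skolem functions. It is a reduct of a subanalytic structure, so the missing functions can be restored by a tame expansion. Theorem \ref{theo:skolem} excludes such a remedy for $K$.
\end{enumerate}
\end{rem}

\section{Preliminary results}

\subsection{Frobenius coordinates and a definable character}

An element $x$ lies in $\OK$ if and only if $y^2-y=tx^2$ has a solution in $K$. Hence the valuation is definable in every structure on $K$.

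\par
Each $x\in K$ can be written uniquely as
\[
x=\lambda_0(x)^p+t\lambda_1(x)^p+\cdots+t^{p-1}\lambda_{p-1}(x)^p.
\]
The maps $\lambda_i$ are additive and existentially definable, and they preserve $\OK$. The nonzero summands above have distinct valuations, and one has
\begin{equation}\label{eq:lambda}
\lambda_i(xy^p)=\lambda_i(x)\,y,\qquad |\lambda_0(x)|\le|x|^{1/p},\qquad |\lambda_i(x)|\le q\,|x|^{1/p}.
\end{equation}
Explicitly, $\lambda_0(\sum a_it^i)=\sum a_{pi}^{1/p}t^i$. We write $\lambda_0^k$ for the $k$-th iterate of $\lambda_0$.

\par
Define a nonzero additive map $\chi:K\to\FF_p$ by
\[
\chi\Big(\sum a_it^i\Big)=\Tr_{\FF_q/\FF_p}(a_0).
\]
Then $\chi\circ\lambda_0=\chi$. Moreover, if $\chi(cx)=0$ for all $c\in K$, then $x=0$. The next lemma is essentially known (compare \cite{Ch,Ku}), and we include its short proof.

\begin{lemma}\label{lemma:chi}
The image $H$ of $P$ equals $\ker\chi$, and every zero of $P$ has its coordinates in $\OK$. In particular, $\chi$ is definable.
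\end{lemma}

\begin{proof}
With $y=\sum t^iy_i^p$ one has $P(y_0,\ldots,y_{p-1})=y-\lambda_0(y)$. Hence $H\subset\ker\chi$. Conversely, write $x\in\ker\chi$ as $x_-+a_0+x_+$, with $x_-\in t^{-1}\FF_q[t^{-1}]$, $a_0\in\FF_q$ and $x_+\in t\OK$. Since $a_0$ has trace zero, $a_0=b-b^{1/p}$ for some $b\in\FF_q$. Put
\[
y=\sum_{k\ge0}\lambda_0^k(x_-)+b-\sum_{k\ge1}x_+^{p^k}.
\]
The first sum is finite, the second converges, and $y-\lambda_0(y)=x$.

\par
If $y=\lambda_0(y)$, then $|y|\le|y|^{1/p}$, so $y$ and all $y_i=\lambda_i(y)$ lie in $\OK$. Finally, the fibers of $\chi$ are the $p$ cosets of the definable group $H$.
\end{proof}

\subsection{Retractions and local isometries}

We need two metric lemmas, the first of which is standard.

\begin{lemma}\label{lemma:retract}
Every nonempty closed set $Y\subset K^n$ admits a Lipschitz retraction $r:K^n\to Y$.
\end{lemma}

\begin{proof}
For $z\notin Y$ put $B_z=\{w\mid |w-z|<d(z,Y)\}$, and for $z\in Y$ put $B_z=\{z\}$. These sets partition $K^n$, and all points of $B_z$ have the same nearest points in $Y$. On each $B_z$, let $r$ be constant, with value one of these nearest points. If $B_z\ne B_w$, then $|z-w|\ge\max(d(z,Y),d(w,Y))$. The ultrametric inequality now gives $|r(z)-r(w)|\le|z-w|$.
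\end{proof}

\begin{lemma}\label{lemma:fiber}
Let $h:K\to K$ send an open set $W$ into a ball $B$, and suppose that $h$ preserves distances on a neighborhood of each point of $W$. If $\mu(W)>N\mu(B)$, then some fiber of $h$ has more than $N$ isolated points.
\end{lemma}

\begin{proof}
Write $W$ as a countable disjoint union of balls $B_j$ on each of which $h$ preserves distances. Then $h(B_j)$ lies in a ball $B_j'$ of the same radius as $B_j$. For each smaller radius, $h$ induces an injection from the subballs of $B_j$ to those of $B_j'$, and by counting this is a bijection. Since $h(B_j)$ is compact, it equals $B_j'$. Therefore
\[
\sum_j\mu(B_j')=\mu(W)>N\mu(B),
\]
and some $b\in B$ lies in more than $N$ of the balls $B_j'$. Each point of $W\cap h^{-1}(b)$ is isolated in $h^{-1}(b)$.
\end{proof}

\subsection{Isolated points and wildness}\label{sec:wild}

\begin{prop}\label{prop:wild}
Consider a structure on $K$ and a definable family $(D_a)$ of subsets of $K$. Suppose that for every $N$ some $D_a$ has at least $N$ isolated points. Then the structure is wild.
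\end{prop}

\begin{proof}
For $\delta\in K^\times$, the set
\[
\{x\in D_a\mid |\delta x|\le1\text{ and }|x-x'|>|\delta|\text{ for all }x'\in D_a\setminus\{x\}\}
\]
is finite, by local compactness. For small $\delta$ it contains any given finite set of isolated points of $D_a$. So there is a definable family $\mathcal S$ of nonempty finite subsets of $K$ of unbounded size.

\par
In Steps 1 and 2, we let $S$ range over an arbitrary definable family of nonempty finite subsets of some $K^m$.

\par\smallskip
\textbf{Step 1.} \emph{One can quantify over all functions $S\to\FF_p$.}

\par
For $b\in K^{m+1}$, put $\ell_b(d)=b_0+b_1d_1+\cdots+b_md_m$. Given $S$, we can choose $b$ so that
\begin{equation}\label{eq:indep}
\text{the elements $w_d=1/\ell_b(d)$, $d\in S$, are defined and linearly independent over $\FF_q$.}
\end{equation}
Indeed, first choose $b_1,\ldots,b_m$ so that $\ell_b$ is injective on $S$. Each of the finitely many nontrivial $\FF_q$-linear combinations of the $w_d$ is then a nonzero rational function of $b_0$, since the poles are distinct. So all but finitely many $b_0$ will do.

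\par
For such $b$, the $\FF_p$-linear map
\[
K\to\FF_p^S,\qquad c\mapsto(\chi(cw_d))_{d\in S}
\]
is onto. Otherwise, some nontrivial $\FF_p$-linear combination $w$ of the $w_d$ would satisfy $\chi(cw)=0$ for all $c$, and so would vanish. Hence the functions $S\to\FF_p$ are exactly the functions $d\mapsto\chi(c/\ell_b(d))$, where $c\in K$ and $\ell_b$ has no zero on $S$. A quantifier over such functions can thus be replaced by quantifiers over $b$ and $c$. Applying this to $S^2$, we can also quantify over binary relations on $S$.

\par\smallskip
\textbf{Step 2.} \emph{For a definable family of functions $\varphi:S\to K$, the sum $\sum_{d\in S}\varphi(d)$ is a definable function of the parameters.}

\par
Suppose first that $\varphi$ has values in $\FF_p$. The sum equals $j$ if and only if there are a linear order on $S$ and a function $\sigma:S\to\FF_p$ with
\[
\sigma(\min S)=\varphi(\min S),\qquad \sigma(d^+)=\sigma(d)+\varphi(d^+),\qquad\sigma(\max S)=j,
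\]
where $d^+$ is the successor of $d\ne\max S$. This is a first-order condition by Step 1. In general, $x=\sum_d\varphi(d)$ if and only if $\chi(cx)=\sum_d\chi(c\varphi(d))$ for all $c\in K$.

\par\smallskip
\textbf{Step 3.} \emph{There is an infinite set $I\subset\NN$ such that the maps $\lambda_0^k$, $k\in I$, form a definable family.}

\par
By Steps 1 and 2, the $\FF_p$-spans
\[
V=\Big\{\sum_{d\in S}\varepsilon(d)\,d\ \Big|\ \varepsilon:S\to\FF_p\Big\},\qquad S\in\mathcal S,
\]
form a definable family of finite sets. Let $I$ be the set of their dimensions; it is infinite. By Step 2 applied to this new family, the function
\[
R_V(z)=\sum_{v\in V}\frac1{z-v},\qquad z\in K\setminus V,
\]
is definable uniformly in $V$.

\par
Let $k=\dim V$. As is classical, the polynomial $Q_V(z)=\prod_{v\in V}(z-v)$ is additive. Its roots are simple, so its derivative is a nonzero constant $c_V$, and $R_V=c_V/Q_V$. Since $Q_V$ has degree $p^k$, we get for all $y\ne0$
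\[
y^{p^k}=\lim_{|z|\to\infty}\frac{Q_V(yz)}{Q_V(z)}=\lim_{|z|\to\infty}\frac{R_V(z)}{R_V(yz)}.
\]
Limits are expressible by first-order formulas, so $y\mapsto y^{p^k}$ is definable uniformly in $V$. By \eqref{eq:lambda} and $\chi\circ\lambda_0=\chi$, the element $\lambda_0^k(x)$ is the unique $x'\in K$ such that
\[
\chi(x'y)=\chi(xy^{p^k})\quad\text{for all }y\in K.
\]
This proves Step 3.

\par\smallskip
\textbf{Step 4.} \emph{For each $m$, the collection of all nonempty finite subsets of $K^m$ is a definable family.}

\par
Let $S\in\mathcal S$ and choose $b$ as in \eqref{eq:indep}. We claim that for large $k$ the $w_d$ are linearly independent over $\FF_q((t^{p^k}))$, the field of $p^k$-th powers. If not, there are, for infinitely many $k$, relations $\sum_dc_{k,d}w_d=0$ with $c_{k,d}\in\FF_q[[t^{p^k}]]$ and $\max_d|c_{k,d}|=1$. Along a subsequence, the vector of constant terms of the $c_{k,d}$ is a fixed nonzero element of $\FF_q^S$. Passing to the limit contradicts \eqref{eq:indep}.

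\par
Take such a $k$ in $I$. By \eqref{eq:lambda}, the image of
\[
K\to K^S,\qquad c\mapsto(\lambda_0^k(cw_d))_{d\in S}
\]
is a $K$-linear subspace. Suppose that a linear form with coefficients $y_d$ vanishes on it. Then
\[
\lambda_0^k\Big(c\sum_dy_d^{p^k}w_d\Big)=0\quad\text{for all }c\in K.
\]
Hence $\sum_dy_d^{p^k}w_d=0$, and all $y_d$ are zero. So the map is onto.

\par
Thus every function $S\to K$ has the form $d\mapsto\lambda_0^k(c/\ell_b(d))$ with $k\in I$. By Step 3 these functions form a definable family, as $S$ runs over $\mathcal S$. The images of $m$-tuples of such functions are exactly the nonempty finite subsets of $K^m$.

\par\smallskip
\textbf{Step 5.} \emph{Every closed set is definable.}

\par
An element $x$ lies in $t^\NN$ if and only if it belongs to a finite set $T\subset K^\times$ with $T\subset\{1\}\cup tT$. So $t^\NN$ is definable, by Step 4. We identify $\NN$ with $t^\NN$, so that addition on $\NN$ is definable. Any function defined by recursion on $\NN$ from definable data is now definable, since Step 4 lets us quantify over the finite initial parts of its graph. This applies to multiplication on $\NN$. It also applies to the surjection $e:\NN\to\FF_q[t]$ given by
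\[
e(0)=0,\qquad e(qj+i)=t\,e(j)+a_i\quad(0\le i<q),
\]
where $a_0=0,a_1,\ldots,a_{q-1}$ lists $\FF_q$.

\par
The balls $t^{-i}(e(j_1),\ldots,e(j_n))+t^k\OK^n$, with $i,k,j_1,\ldots,j_n\in\NN$, form a basis of the topology of $K^n$. Using a pairing function, we can list them as a definable family $(B_j)_{j\in\NN}$. Every subset $J\subset\NN$ is definable: if $a\in\FF_q$ has trace $1$ and $z=a\sum_{j\in J}t^j$, then
\[
J=\{j\in\NN\mid\chi(zt^{-j})=1\}.
\]
Every open subset of $K^n$ equals $\bigcup_{j\in J}B_j$ for some $J$, and so is definable.
\end{proof}

A wild structure defines the closed set $t^\ZZ\cup\{0\}$, so Step 5 applies to it. It therefore defines $(\NN,+,\cdot)$ and all subsets of $\NN$. Its theory is then undecidable; the use of parameters is harmless, since Robinson arithmetic is finitely axiomatized and essentially undecidable.

\subsection{Existentially definable sets}

The following two lemmas are needed only for Theorem \ref{theo:exist}. They use standard arguments, and are close to Anscombe's local description of existentially definable sets \cite{An}. Let $K^*$ be an $\aleph_1$-saturated elementary extension of the valued field $K$. It is henselian, and the $\lambda_i$ are defined on it. Recall that, over any field, an existentially definable set is a coordinate projection of the set of rational points of an affine algebraic set.

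\begin{lemma}\label{lemma:isolated}
In an existentially definable family of subsets of $K$, the number of isolated points is bounded.
\end{lemma}

\begin{proof}
Otherwise, by saturation, some existentially definable subset of $K^*$ has infinitely many isolated points. Write this set as $\pi(V(K^*))$, with $V$ an affine algebraic set over $K^*$ and $\pi$ a coordinate function.

\par
The set $V(K^*)$ is a finite union of sets $W(K^*)$ with $W\subset V$ locally closed, smooth and irreducible. To see this, replace $V$ by the reduced Zariski closure of its rational points. The regular locus of each irreducible component is dense and open, so it contains a rational point, and a regular rational point is smooth. Hence each component has a dense open smooth part, and we conclude by Noetherian induction.

\par
By the implicit function theorem for henselian fields, every nonempty subset of $W(K^*)$ which is open for the valuation topology is Zariski dense in $W$. So either $\pi$ is constant on $W(K^*)$, or it is constant on no nonempty open subset. In the second case $\pi(W(K^*))$ has no isolated point. Thus $\pi(V(K^*))$ has only finitely many isolated points, a contradiction.
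\end{proof}

\begin{lemma}\label{lemma:holder}
An existentially definable function $g:\Omega\to K$ on an open set $\Omega\subset K$ is almost everywhere H\"older.
\end{lemma}

\begin{proof}
Choose an affine algebraic set $V$ such that the graph of $g$ consists of the pairs $(x,y)$ with $(x,y,z)\in V(K)$ for some tuple $z$. Let $K_0\subset K$ be a countable field which contains $t$ and the coefficients of the equations of $V$, and which is closed under the $\lambda_i$.

\par
Let $\Lambda_k(x)$ be the tuple, of length $p^k$, of all $k$-fold compositions of the $\lambda_i$ evaluated at $x$. The map $\Lambda_k$ is an isomorphism of topological groups from $K$ to $\mathbb A^{p^k}(K)$, and it is H\"older with exponent $p^{-k}$. Its inverse is a polynomial $G_k$ over $K_0$.

\par
By a \emph{chart of level $k$} we mean an affine $K_0$-scheme $W$ of finite type, with a smooth morphism $\pi:W\to\mathbb A^{p^k}$ and a morphism $\rho:W\to V$ whose $x$-coordinate is $G_k\circ\pi$. Its \emph{domain} is the definable set of those $x$ for which $\Lambda_k(x)$ is the image of a rational point of $W$. A smooth morphism has a local analytic section through each $K$-rational point. Hence the domain of a chart is open in $K$, and there $g$ is locally an analytic function of $\Lambda_k(x)$. In particular, $g$ is locally H\"older with exponent $p^{-k}$ on this domain.

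\par
Let $x\in\Omega(K^*)$ be such that, for every $k$, the coordinates of $\Lambda_k(x)$ are algebraically independent over $K_0$. We claim that $x$ lies in the domain of a chart. The field $E=\bigcup_kK_0(\Lambda_k(x))$ is generated by $t$ over its subfield of $p$-th powers, and $t$ is not a $p$-th power in $K^*$. By Mac Lane's criterion, $K^*/E$ is separable. Choose $y,z$ with $(x,y,z)\in V(K^*)$. By separability, $E[y,z,1/d]$ is a smooth $E$-algebra for some nonzero $d\in E[y,z]$.

\par
Now $E$ is the directed union of the rings $K_0[\Lambda_k(x)][1/d']$, where $d'$ is a nonzero element of the polynomial ring $K_0[\Lambda_k(x)]$. Our smooth algebra, with its elements $y,z$ and the equations of $V$ that they satisfy, descends to a smooth algebra over one of these rings. Its spectrum is a chart, and its natural map to $K^*$ is a point above $\Lambda_k(x)$. This proves the claim.

\par
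So $\Omega(K^*)$ is covered by countably many definable sets of two kinds: domains of charts, and sets $\{x\mid R(\Lambda_k(x))=0\}$ with $R$ a nonzero polynomial over $K_0$. By saturation finitely many suffice, and these then also cover $\Omega$. The sets of the second kind are null in $K$, because $\Lambda_k$ carries Haar measure to Haar measure. The lemma follows, with $\alpha=p^{-k}$ for the largest level $k$ that occurs.
\end{proof}

\section{Proofs of the main results}

\subsection{Lipschitz extensions}\label{sec:ext}

The next lemma involves no definability assumption.

\begin{lemma}\label{lemma:ext}
Let $F:K^2\to K$ be a $C$-Lipschitz extension of $f$, and put
\[
h(u)=u-\lambda_0\big(F(0,u^{p^2})\big).
\]
Then for every $N$ some fiber of $h$ has more than $N$ isolated points.
\end{lemma}

\begin{proof}
Since $F(u,u^{p^2})=u^p$ and $\lambda_0(u^p)=u$, we have
\[
h(u)=\lambda_0\big(F(u,u^{p^2})-F(0,u^{p^2})\big).
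\]
By \eqref{eq:lambda} and the Lipschitz condition in the first variable,
\begin{equation}\label{eq:large}
|h(u)|\le(C|u|)^{1/p}.
\end{equation}
The Lipschitz condition in the second variable gives
\begin{equation}\label{eq:small}
|h(u)-h(u')-(u-u')|\le\big(C|u-u'|^{p^2}\big)^{1/p}=C^{1/p}|u-u'|^p.
\end{equation}
When $|u-u'|$ is small and nonzero, the right side of \eqref{eq:small} is less than $|u-u'|$, and so $|h(u)-h(u')|=|u-u'|$.

\par
For $R\in q^\NN$, the ball $\{|u|\le R\}$ has measure $R$. By \eqref{eq:large}, $h$ maps it into a ball of measure at most $(CR)^{1/p}$. Now apply Lemma \ref{lemma:fiber} with $R>N(CR)^{1/p}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:ext}]
a) $\Rightarrow$ b). As in \cite{CM}, extend the map by continuity to the closure of its domain, and compose with a retraction onto that closure. Both operations preserve definability and the Lipschitz constant. The implication b) $\Rightarrow$ c) is trivial.

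\par
c) $\Rightarrow$ d). By restricting to a coordinate axis, we may assume that $n=1$. The map $\iota:K^2\to K$, $\iota(u,x)=u^p+tx^p$, satisfies
\[
q^{-1}|z-z'|^p\le|\iota(z)-\iota(z')|\le|z-z'|^p.
\]
Hence $\iota(X)$ is closed, and $\iota(z)\mapsto tf(z)^p$ is a definable Lipschitz function on $\iota(X)$. Let $F_1:K\to K$ be a definable $C$-Lipschitz extension of it. By \eqref{eq:lambda}, the function $\lambda_1\circ F_1\circ\iota$ extends $f$ and is $qC^{1/p}$-Lipschitz.

\par
d) $\Rightarrow$ f). The fibers of the map $h$ of Lemma \ref{lemma:ext} form a definable family, to which Proposition \ref{prop:wild} applies.

\par
f) $\Rightarrow$ a). The retraction of Lemma \ref{lemma:retract} has closed graph, so it is definable.

\par
Finally, f) implies e) because $t^\ZZ\cup\{0\}$ is closed, and e) implies f) by Proposition \ref{prop:wild}.
\end{proof}

\subsection{Skolem functions}

For $m\ge1$ and $a\in K$, put
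\[
\gamma_m(a)=(ta^p)^{p^m},\qquad y_m(a)=\Big(\sum_{k=0}^{m-1}(ta^p)^{p^k},\ a,\ 0,\ldots,0\Big).
\]
A telescoping sum shows that $P(y_m(a))=\gamma_m(a)$. In particular, $\gamma_m(a)\in H$.

\begin{lemma}\label{lemma:skolem}
Let $s$ be a section of $P$ whose coordinate $s_1$ is almost everywhere H\"older. There are $m\ge1$ and $x\in H$ such that, for every $N$, some fiber of the map
\[
h:K\to K,\qquad h(a)=a+s_1(x)-s_1(x+\gamma_m(a))
\]
has more than $N$ isolated points.
\end{lemma}

\begin{proof}
Let $\alpha>0$ and $U\subset H$ witness that $s_1$ is almost everywhere H\"older, and choose $m$ with $\alpha p^{m+1}>1$. For each $a\in K$, almost all $x\in H$ satisfy $x+\gamma_m(a)\in U$. By Fubini's theorem, we can fix $x\in H$ such that the open set
\[
W=\{a\in K\mid x+\gamma_m(a)\in U\}
\]
has null complement. In particular, $\mu(W)=\infty$.

\par
Since $P$ is additive, $y_m(a)+s(x)-s(x+\gamma_m(a))$ is a zero of $P$. Its coordinate with index $1$ is $h(a)$. So $h(K)\subset\OK$, by Lemma \ref{lemma:chi}.

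\par
For $a,a'$ near a given point of $W$, and a suitable constant $C$, we have
\[
|h(a)-h(a')-(a-a')|\le C|\gamma_m(a)-\gamma_m(a')|^\alpha\le C|a-a'|^{\alpha p^{m+1}}.
\]
As $\alpha p^{m+1}>1$, the map $h$ preserves distances near each point of $W$. Lemma \ref{lemma:fiber}, with $B=\OK$, finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:skolem}]
If $s$ is definable, then so is the map $h$ of Lemma \ref{lemma:skolem}. Apply Proposition \ref{prop:wild} to its fibers.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:three}]
Suppose that a structure has all three properties. By (1), there is a definable section $s$ of $P$. Let $U\subset H$ be the interior of the set of points where $s$ is continuous. This set is definable, and $H\setminus U$ is null by (2). Moreover, $U$ is the union of the compact open sets
\[
U_N=\{x\mid |x|\le q^N\text{ and }x+t^N\OK\subset U\},\qquad N\in\NN.
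\]
By uniform continuity, for all $N,k\in\NN$ there is a least $\omega(N,k)\in\NN$ such that, for $x,x'\in U_N$,
\[
\ord(x-x')\ge\omega(N,k)\quad\Longrightarrow\quad|s(x)-s(x')|\le q^{-k}.
\]
By (3), $\omega$ is a Presburger function. Such functions are piecewise linear, so $\omega(N,k)\le A(N+k+1)$ for some integer $A\ge1$.

\par
Let $x\ne x'$ in $U_N$ satisfy $j=\ord(x-x')\ge A(N+1)$. Taking $k=\lfloor j/A\rfloor-N-1$, we obtain
\[
|s(x)-s(x')|\le q^{N+2}|x-x'|^{1/A}.
\]
Hence $s$ is almost everywhere H\"older, and the structure is wild by Theorem \ref{theo:skolem}. But then every subset of $\ZZ$ has definable preimage under $\ord$, which contradicts (3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:exist}]
Suppose that $f$ has an existentially definable $C$-Lipschitz extension. Then the map $h$ of Lemma \ref{lemma:ext} is existentially definable, and its fibers contradict Lemma \ref{lemma:isolated}. Suppose next that $s$ is an existentially definable section of $P$. Then $s_1$ is almost everywhere H\"older by Lemma \ref{lemma:holder}, and the map $h$ of Lemma \ref{lemma:skolem} gives the same contradiction. Finally, under model completeness every definable set is existentially definable.
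\end{proof}

\subsection{Algebraically closed valued fields}

There is no Haar measure in this setting, and we compare value groups instead. We use two standard facts about an elementary extension $L^*$ of $L$; see \cite{vdD2}. First, all $x\in L^*$ with $|x|>|L^\times|$ have the same type over $L$. Second, the definable closure of $L\cup\{x\}$ in $L^*$ is the perfect hull of the henselization of $L(x)$.

\begin{proof}[Proof of Theorem \ref{theo:acvf}]
Suppose that $F$ is such an extension, and put $g(x)=F(0,x)$. Then $g$ is $C$-Lipschitz, and comparison with the point $(x^{1/p^2},x)$ of the curve gives
\[
|g(x)-x^{1/p}|\le C|x|^{1/p^2}.
\]
Both statements persist in an elementary extension $L^*$. Choose $L^*$ and $x\in L^*$ with $|x|>|L^\times|$. Then $|g(x)|=|x|^{1/p}$. The henselization $E$ of $L(x)$ has value group $|L^\times|\cdot|x|^\ZZ$, so $g(x)\notin E$.

\par
Let $k\ge1$ be least such that $y=g(x)^{p^k}$ lies in $E$. Then $y$ is not a $p$-th power in $E$. Since $L$ is perfect and $E/L(x)$ is separable algebraic, the kernel of $d/dx$ on $E$ consists of the $p$-th powers. Hence $dy/dx\ne0$. Clearing denominators in the minimal polynomial of $y$ over $L(x)$, we find a polynomial $\Phi$ over $L$ with
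\[
\Phi(x,y)=0,\qquad\partial_2\Phi(x,y)\ne0,\qquad\partial_1\Phi(x,y)=-\partial_2\Phi(x,y)\,\frac{dy}{dx}\ne0.
\]

\par
Every $x'\in L^*$ close to $x$ has the same type over $L$ as $x$. So $y'=g(x')^{p^k}$ satisfies $\Phi(x',y')=0$. Moreover, $|y'-y|\le(C|x'-x|)^{p^k}$, with $p^k\ge2$. Expanding $\Phi$ at $(x,y)$, we get
\[
|\partial_1\Phi(x,y)|\cdot|x'-x|\le C'|x'-x|^2
\]
for some $C'\in|L^{*\times}|$ and all $x'$ close to $x$. This is impossible for $x'\ne x$ sufficiently close to $x$.
\end{proof}

We close with a variant over $K=\FF_q((t))$. It shows that allowing a fixed H\"older exponent at small distances does not rescue the extension theorem.

\begin{theo}\label{theo:holder}
Let $0<\alpha\le1$, and choose $m$ with $\alpha p^{m-1}>1$. Suppose that a structure on $K$ defines an extension $F:K^2\to K$ of the Lipschitz function $u^p$ on the curve $x=u^{p^m}$ such that, for some $C$ and all $z,z'\in K^2$,
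\[
|F(z)-F(z')|\le C\max\big(|z-z'|,|z-z'|^\alpha\big).
\]
Then the structure is wild.
\end{theo}

\begin{proof}
Put $h(u)=u-\lambda_0(F(0,u^{p^m}))$. In place of \eqref{eq:large} we get $|h(u)|\le(C\max(1,|u|))^{1/p}$. In place of \eqref{eq:small} we get, for $|u-u'|\le1$,
\[
|h(u)-h(u')-(u-u')|\le C^{1/p}|u-u'|^{\alpha p^{m-1}}.
\]
Lemma \ref{lemma:fiber} and Proposition \ref{prop:wild} now apply as in Section \ref{sec:ext}.
\end{proof}

\end{document}
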